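\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\geo}{\partial_\infty}
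\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of Anosov representations of amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Tsouvalas constructed Anosov representations of virtual doubles of convex cocompact subgroups of $\mathsf{O}(n,1)$, $\sU(n,1)$ and $\Sp(n,1)$ along lattices of totally geodesic subspaces. We give a short proof of their theorem which treats all cases at once, uses no combination theorem, and produces representations of dimension $(n+2)(2n+3)$. Its ingredients are a projection, obtained by averaging over a group of order at most eight, and an elementary lower bound for the norm of a product of matrices. The same estimate yields their theorems on HNN extensions and on doubles along abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The Anosov subgroups of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW} are the higher rank counterparts of convex cocompact groups. They are linear and hyperbolic, and it is natural to ask which linear hyperbolic groups arise in this way. Doubles $\Gamma*_H\Gamma$ of rank one lattices are a good test. Many of them are linear, by work of Tholozan--Tsouvalas \cite{TT} and Douba--Tsouvalas \cite{DoT1,DoT2}, while superrigidity can prevent them from being discrete in any rank one group \cite{TT}.

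Dey and Tsouvalas \cite{DT} showed that many such doubles are Anosov once $\Gamma$ is replaced by a suitable subgroup of finite index. This paper gives short proofs of their three main theorems. Write $\sU(p,q;\K)$ for $\mathsf{O}(p,q)$, $\sU(p,q)$ or $\Sp(p,q)$, according as $\K=\R$, $\C$ or $\HH$. The six choices of $\K'\subset\K$ in the first theorem are the six rows of \cite[Table~1]{DT}.

\begin{maintheorem}\label{thm:A}
Let $\K'\subset\K$ be among $\R,\C,\HH$, let $n\ge2$ and $1\le k\le n$, and put
\[
\sG=\sU(n,1;\K),\qquad \sL=\sU(n-k;\K)\times\sU(k,1;\K').
\]
If $\Gamma<\sG$ is convex cocompact and $H=\Gamma\cap\sL$ is a lattice in $\sL$, then $H$ lies in a finite-index subgroup $\Gamma'<\Gamma$ for which $\Gamma'*_H\Gamma'$ has a faithful $1$-Anosov representation into $\SL_d(\C)$, with $d=(n+2)(2n+3)$.
\end{maintheorem}

The second theorem is about HNN extensions.

\begin{maintheorem}\label{thm:B}
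Let $\sG$ be $\sU(n,1;\K)$ with $n\geq2$, or $\mathsf{F}_4^{-20}$. Every non-elementary convex cocompact subgroup $\Gamma<\sG$ has a finite-index normal subgroup $N$, with elements $\alpha,\beta\in N$ of infinite order, for which $N*_{t\alpha t^{-1}=\beta}$ has a faithful $1$-Anosov representation into $\SL_d(\C)$. Here $d=(n+2)(2n+3)$ in the first case, and $d$ is an absolute constant in the second.
\end{maintheorem}

The third settled a conjecture from \cite{TT}. A special case is due to Danciger--Gu\'eritaud--Kassel \cite{DGK}.

\begin{maintheorem}\label{thm:C}
Let $\sG$ be a noncompact linear real semisimple Lie group with finitely many components, and $\Theta$ a nonempty set of simple restricted roots. There is $d=d(\sG,\Theta)$ with the following property. Every infinite abelian subgroup $H$ of a $\Theta$-Anosov subgroup $\Gamma<\sG$ lies in a finite-index subgroup $\Gamma'<\Gamma$ for which $\Gamma'*_H\Gamma'$ has a faithful $1$-Anosov representation into $\SL_d(\C)$.
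\end{maintheorem}

Some comments on the relation to earlier work are in order.

\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item The proof of Theorem~\ref{thm:A} in \cite{DT} has three layers: a combination theorem of Dey--Kapovich \cite{DK}, the construction of ping-pong sets to which it applies, and a chain of auxiliary representations that depends on the pair $(\sG,\sL)$. For $(\Sp(n,1),\sU(n,1))$ the dimension given there is $2025\,n^8$. The proof of Theorem~\ref{thm:B} in \cite{DT} also needs a second combination theorem, further ping-pong sets, and separability of double cosets. None of this is used below.

\item We conjugate the second factor of the double by $P+i(I-P)$, where $P$ is a real projection. This twist comes from \cite[Lem.~3.2]{DT}, where it is applied to cyclic subgroups. Our observation is that positivity supplies a suitable $P$ for every pair $(\sG,\sL)$ in a single representation. The use of separability to remove short double cosets is standard; see \cite{Gi,BC,DT}.

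\item In place of a combination theorem we estimate singular values directly. Lemma~\ref{lem:product} is a crude form of the avalanche principle of Goldstein--Schlag \cite{GS}; see also \cite{DuK}. Tsouvalas--Weisman \cite{TW} obtained estimates of the same type for free products in ping-pong position, and anticipated versions for amalgams and HNN extensions.
\end{enumerate}

\subsection*{Outline}
Section~\ref{sec:2} proves that a virtual double is Anosov whenever there is a projection satisfying one non-vanishing condition. Section~\ref{sec:3} constructs this projection in the setting of Theorem~\ref{thm:A}, which completes the proof of that theorem. Theorems~\ref{thm:C} and~\ref{thm:B} are derived in Sections~\ref{sec:4} and~\ref{sec:5}.

\section{Virtual doubles}\label{sec:2}

Give $\R^d$ an inner product and $\C^d$ its Hermitian extension. For $m\in\GL_d(\C)$ with singular values $\|m\|=\sigma_1\ge\sigma_2\ge\cdots$, set
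\[
\nu(m)\coloneqq\log\frac{\sigma_1}{\sigma_2}=\log\frac{\|m\|^2}{\|{\wedge^2}m\|}.
\]
Changing the inner product, or multiplying $m$ by fixed invertible matrices, changes $\nu(m)$ by a bounded amount. Word length is denoted by $|\cdot|$. We rely on two standard facts, the first of which is often taken as the definition.

\begin{fact}[\cite{KLP,BPS}]\label{fact:gap}
A representation $\rho$ of a finitely generated group $\Delta$ into $\SL_d(\R)$ or $\SL_d(\C)$ is $1$-Anosov if and only if there are $\lambda,C>0$ with
\begin{equation}\label{eq:gap}
\nu(\rho(\delta))\ge\lambda|\delta|-C\qquad\text{for all }\delta\in\Delta.
\end{equation}
In that case $\Delta$ is hyperbolic.
\end{fact}

A $1$-Anosov subgroup $\Gamma<\SL_d(\R)$ has equivariant limit maps $\xi^1$ and $\xi^{d-1}$, which assign a line and a hyperplane to each $x\in\geo\Gamma$. Choose a vector $v_x$ spanning $\xi^1(x)$ and a linear form $\varphi_x$ with kernel $\xi^{d-1}(x)$. Real linear maps are extended $\C$-linearly when needed.

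\begin{fact}[\cite{GW}, {\cite[\S5]{GGKW}}]\label{fact:limit}
If $x\ne y$, then $\varphi_y(v_x)\ne0$. If $\gamma_r\to x$ and $\gamma_r^{-1}\to y$ in $\Gamma\cup\geo\Gamma$, then every accumulation point of $\gamma_r/\|\gamma_r\|$ is a nonzero multiple of the rank one map $u\mapsto\varphi_y(u)v_x$.
\end{fact}

\begin{definition}
Let $H<\Gamma$ be quasiconvex. A linear projection $P=P^2$ of $\R^d$ is \emph{adapted} to $H$ if it commutes with $H$ and
\[
\varphi_x(Pv_x)\ne0\qquad\text{for all }x\in\geo\Gamma\sm\geo H.
\]
\end{definition}

Recall that a subgroup is \emph{separable} if it is an intersection of subgroups of finite index. This section is devoted to the following criterion.

\begin{theorem}\label{thm:double}
Let $\Gamma<\SL_d(\R)$ be $1$-Anosov, and let $H<\Gamma$ be a quasiconvex separable subgroup with an adapted projection $P$. Put $g\coloneqq P+i(I-P)$. Then $H$ lies in a finite-index subgroup $\Gamma'<\Gamma$ such that the representation
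\[
\rho:\Gamma'*_H\Gamma'\to\SL_d(\C),
\]
given by $\gamma\mapsto\gamma$ on the first factor and by $\gamma\mapsto g\gamma g^{-1}$ on the second, is faithful and $1$-Anosov.
\end{theorem}

Choose the inner product so that $P$ is orthogonal. Then $g$ is unitary and commutes with $H$, and $g^{-1}=P-i(I-P)$. The proof has three steps.

\subsection{Step 1: Products of matrices}

\begin{lemma}\label{lem:product}
Let $0<c\le1$ and $\ell\ge1$. Let $a_1,\dots,a_\ell,m_0,\dots,m_\ell\in\GL_d(\C)$, and put $a_0=a_{\ell+1}=I$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|a_jm_ja_{j+1}\|\ge c\,\|a_j\|\|m_j\|\|a_{j+1}\|$ for $0\le j\le\ell$;
\item $\nu(a_j)\ge2\log(2/c)$ for $1\le j\le\ell$.
\end{enumerate}
Then $w=m_0a_1m_1\cdots a_\ell m_\ell$ satisfies
\[
\nu(w)\ge\sum_{j=1}^\ell\nu(a_j)+\sum_{j=0}^\ell\nu(m_j)-4\ell\log(2/c).
\]
\end{lemma}

\begin{proof}
We first claim that for all matrices $X,Y,a$ with $\|a\|=1$,
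\begin{equation}\label{eq:minor}
\|XaY\|\ge\|Xa\|\|aY\|-\|{\wedge^2}a\|\|X\|\|Y\|.
\end{equation}
Pick unit vectors $u,u'$ and unit linear forms $f,f'$ with $f(Xau')=\|Xa\|$ and $f'(aYu)=\|aY\|$. The determinant
\[
f(XaYu)\,f'(au')-f(Xau')\,f'(aYu)
\]
is the value of $(f\circ X)\wedge f'$ on $({\wedge^2}a)(Yu\wedge u')$, so its modulus is at most $\|{\wedge^2}a\|\|X\|\|Y\|$. Its first term has modulus at most $\|XaY\|$, and the claim follows.

Now rescale all $a_j$ and $m_j$ to have norm one. Then (ii) reads $\|{\wedge^2}a_j\|\le c^2/4$. Let $s_0=1$ and $s_j=\|m_0a_1\cdots m_{j-1}a_j\|$ for $1\le j\le\ell+1$. By (i), $s_1\ge c$. Applying \eqref{eq:minor} with $X=m_0a_1\cdots m_{j-1}$, $a=a_j$ and $Y=m_ja_{j+1}$ gives
\[
s_{j+1}\ge c\,s_j-\tfrac{c^2}{4}\,s_{j-1}\qquad(1\le j\le\ell).
\]
By induction $s_{j+1}\ge\frac c2s_j$, so $\|w\|=s_{\ell+1}\ge(c/2)^{\ell+1}\ge(c/2)^{2\ell}$. On the other hand, submultiplicativity gives $\log\|{\wedge^2}w\|\le-\sum\nu(a_j)-\sum\nu(m_j)$.
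\end{proof}

\subsection{Step 2: A local estimate}

\begin{lemma}\label{lem:transverse}
If $x\in\geo\Gamma$ and $y\in\geo\Gamma\sm\geo H$, then $\varphi_y(g^{\pm1}v_x)\ne0$.
\end{lemma}

\begin{proof}
The real part of this number is $\varphi_y(Pv_x)$, and its imaginary part is $\pm\varphi_y(v_x-Pv_x)$. If both vanish, then $\varphi_y(v_x)=0$, so $x=y$. But then $\varphi_y(Pv_y)=0$, although $P$ is adapted.
\end{proof}

Let $A$ be the set of all $a\in\Gamma\sm H$ that have minimal length in their double coset $HaH$. Then $A=A^{-1}$ and $\Gamma\sm H=HAH$.

\begin{lemma}\label{lem:local}
There are $c\in(0,1]$ and $R>0$ such that
\[
\|a\,g^{\pm1}h\,b\|\ge c\,\|a\|\|h\|\|b\|
\]
for all $h\in H$ and all $a,b\in A$ of length at least $R$.
\end{lemma}

\begin{proof}
First, $A$ has no accumulation point in $\geo H$. Indeed, suppose that $a_r\in A$ and $h_r\in H$ converge to the same boundary point. The geodesics $[1,a_r]$ and $[1,h_r]$ then stay uniformly close for a time $T_r\to\infty$, and the second stays uniformly close to $H$. Hence $\operatorname{dist}(a_r,H)\le|a_r|-T_r+O(1)$, whereas minimality gives $\operatorname{dist}(a_r,H)=|a_r|$.

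If the lemma fails, there are a sign $e$ and sequences $a_r,b_r\in A$ and $h_r\in H$, with $|a_r|,|b_r|\to\infty$, such that
\[
\frac{a_r}{\|a_r\|}\;g^e\;\frac{h_r}{\|h_r\|}\;\frac{b_r}{\|b_r\|}\longrightarrow0.
\]
After extraction, the three normalized matrices converge, and $a_r^{\pm1},h_r^{\pm1},b_r^{\pm1}$ converge in $\Gamma\cup\geo\Gamma$. The points $y=\lim a_r^{-1}$ and $z=\lim b_r$ lie outside $\geo H$. With $\eta=\lim h_r/\|h_r\|$, Fact~\ref{fact:limit} gives
\[
\varphi_y(g^e\eta v_z)=0.
\]
This contradicts Lemma~\ref{lem:transverse}, because $\eta v_z$ is a nonzero multiple of some $v_x$. Indeed, if $h_r$ is eventually equal to $h$, take $x=hz$. Otherwise $h_r\to x$ and $h_r^{-1}\to x'$ with $x,x'\in\geo H$. Then $\eta v_z$ is a nonzero multiple of $\varphi_{x'}(v_z)v_x$, and $\varphi_{x'}(v_z)\neq0$ since $z\ne x'$.
\end{proof}

\subsection{Step 3: The finite-index subgroup}

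The next proposition says that the gap of a word dominates its length, once elements of $H$ have been moved suitably across the letters $g^{\pm1}$.

\begin{proposition}\label{prop:words}
There are $\kappa>0$ and a finite-index subgroup $\Gamma'<\Gamma$ containing $H$ with the following property. For all $\gamma_1,\dots,\gamma_\ell\in\Gamma'\sm H$ and all signs $e_j$, there are $u_0,\dots,u_\ell\in H$ with $u_0=u_\ell=1$ such that
\[
\nu\big(\gamma_1g^{e_1}\gamma_2\cdots g^{e_{\ell-1}}\gamma_\ell\big)\ge\kappa\sum_{j=1}^\ell|u_{j-1}^{-1}\gamma_ju_j|.
\]
\end{proposition}

\begin{proof}
Let $\lambda,C$ be the constants of \eqref{eq:gap} for $\Gamma$, and let $c,R$ be as in Lemma~\ref{lem:local}. Enlarge $R$ so that $\lambda R\ge6C+8\log(2/c)$. By separability, some finite-index subgroup $\Gamma'\supset H$ avoids the finitely many elements of $A$ that are shorter than $R$.

Write $\gamma_j=p_ja_jq_j$ with $p_j,q_j\in H$ and $a_j\in A$. Since $a_j\in\Gamma'$, we have $|a_j|\ge R$. Put
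\[
h_0=p_1,\qquad h_j=q_jp_{j+1}\quad(0<j<\ell),\qquad h_\ell=q_\ell.
\]
Our word equals $w=m_0a_1m_1\cdots a_\ell m_\ell$, where $m_0=h_0$, $m_\ell=h_\ell$, and $m_j=g^{e_j}h_j$ for $0<j<\ell$. As $g$ is unitary, $m_j$ and $h_j$ have the same singular values.

Hypothesis (ii) of Lemma~\ref{lem:product} holds by the choice of $R$. Hypothesis (i) is Lemma~\ref{lem:local} when $0<j<\ell$. For $j=0,\ell$ it follows from the same lemma with $a=b$, since $\|agha\|$ is at most $\|a\|\|ha\|$ and at most $\|ah\|\|a\|$. Therefore, with $S=\sum|a_j|+\sum|h_j|\ge\ell R$,
\[
\nu(w)\ge\lambda S-(2\ell+1)C-4\ell\log(2/c)\ge\lambda S-\tfrac12\lambda\ell R\ge\tfrac12\lambda S.
\]
Finally, let $u_j=p_{j+1}$ for $0<j<\ell$. The elements $u_{j-1}^{-1}\gamma_ju_j$ are $h_0a_1h_1,\ a_2h_2,\dots,a_\ell h_\ell$, and their lengths add up to at most $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

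Take $\Gamma'$ from Proposition~\ref{prop:words}. An element $\delta\notin H$ of the double is a product $\gamma_1\cdots\gamma_\ell$ of elements of $\Gamma'\sm H$, taken alternately from the two factors. Up to a power of the unitary matrix $g$ at each end, $\rho(\delta)$ is a word as in the proposition. Replacing each $\gamma_j$ by $u_{j-1}^{-1}\gamma_ju_j$ does not change $\delta$, and $\Gamma'$ is undistorted in $\Gamma$. Hence $\nu(\rho(\delta))\ge\kappa'|\delta|>0$ for some $\kappa'>0$ independent of $\delta$. On $H$, the representation $\rho$ is injective and satisfies \eqref{eq:gap}, because $\Gamma$ is $1$-Anosov. So $\rho$ is faithful, and it is $1$-Anosov by Fact~\ref{fact:gap}. \qed

\section{Doubles along totally geodesic subspaces}\label{sec:3}

Here we prove Theorem~\ref{thm:A} by checking the hypotheses of Theorem~\ref{thm:double}.

\subsection{The subgroup $H$}

Embed $\sG$ by $\gamma\mapsto\diag(1,\gamma)$ in the group $\Sp(n+1,1)$ of the form $J=\diag(I_{n+1},-1)$. Then $\Gamma$ is still convex cocompact, and $-I\notin\Gamma$. We identify $\geo\Gamma$ with the limit set of $\Gamma$, which consists of null lines $v\HH\subset\HH^{n+2}$.

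The group $\sL$ preserves a totally geodesic copy $Y$ of $\K'$-hyperbolic $k$-space. Its boundary consists of the null lines spanned by vectors in $\{0\}\times(\K')^{k+1}$. A lattice in $\sL$ without parabolic elements is uniform \cite{GR}, so $H$ acts cocompactly on $Y$. Hence $H$ is quasiconvex in $\Gamma$ and $\geo H=\geo Y$.

Let $Q\subset\HH$ be $\{\pm1\}$, $\{\pm1,\pm i\}$ or the quaternion group of order eight, according as $\K'=\HH$, $\C$ or $\R$. Thus $\K'$ is the centralizer of $Q$ in $\HH$. Consider the finite group
\[
F\coloneqq\big\{f_q=\diag(I_{n+1-k},\,qI_{k+1}):q\in Q\big\}<\Sp(n+1,1).
\]

\begin{lemma}\label{lem:F}
The centralizer of $F$ in $\Gamma$ is $H$, and $H$ is separable in $\Gamma$. Every null line fixed by $F$ belongs to $\geo H$.
\end{lemma}

\begin{proof}
A matrix commutes with $f_{-1}$ exactly when it is block diagonal. It then commutes with all of $F$ exactly when its second block has entries in $\K'$. So the centralizer of $F$ in $\sG$ is $\sL$.

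Separability follows by a well-known argument (compare \cite{Long}). Given $\gamma\in\Gamma\sm H$, pick $f\in F$ with $[\gamma,f]\ne1$. The finitely generated linear group $\langle\Gamma,F\rangle$ is residually finite by Mal'cev's theorem, so $[\gamma,f]$ survives in a finite quotient. The elements of $\Gamma$ that commute with $f$ in this quotient form a finite-index subgroup, which contains $H$ but not $\gamma$.

Finally, let $F$ fix the null line $v\HH$. Write $v=(v',v'')$ according to the two blocks, with last coordinate $1$. That coordinate forces $f_qv=vq$, which means that $v'=v'q$ and $qv''=v''q$ for all $q\in Q$. Hence $v'=0$ and $v''\in(\K')^{k+1}$.
\end{proof}

\subsection{The action on Hermitian matrices}

Let $V$ be the real vector space of quaternionic Hermitian matrices of size $n+2$. It has dimension $d=(n+2)(2n+3)$. The representation
\[
\tau:\Sp(n+1,1)\to\SL(V),\qquad\tau(\gamma)X=\gamma X\gamma^*,
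\]
has kernel $\{\pm I\}$, so it is faithful on $\Gamma$.

\begin{lemma}\label{lem:hermitian}
The group $\tau(\Gamma)$ is $1$-Anosov. For $x=v\HH\in\geo\Gamma$, one may take $v_x=vv^*$ and $\varphi_x(X)=v^*JXJv$.
\end{lemma}

\begin{proof}
The maximal compact subgroup $\mathsf K=\Sp(n+1)\times\Sp(1)$ preserves the Euclidean norm $(\sum|X_{ab}|^2)^{1/2}$ on $V$. Write $\gamma=\theta b_t\theta'$ with $\theta,\theta'\in\mathsf K$. Here $t\ge0$ is the displacement under $\gamma$ of the point fixed by $\mathsf K$, and $b_t$ is the real symmetric matrix with eigenvalues $e^t,1,\dots,1,e^{-t}$ and unit eigenvectors $p_\pm=(0,\dots,0,1,\pm1)/\sqrt2$ for $e^{\pm t}$.

In a real orthonormal eigenbasis of $b_t$, the map $\tau(b_t)$ multiplies each entry of $X$ by a product of two of these eigenvalues. Since the diagonal entries of $X$ are real, the two largest singular values of $\tau(b_t)$ are $e^{2t}$ and $e^t$. Thus $\nu(\tau(\gamma))=t$. Orbit maps of convex cocompact groups are quasi-isometric embeddings, so \eqref{eq:gap} holds.

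As $t\to\infty$, the matrix $e^{-2t}\tau(b_t)X$ tends to $(p_-^*JXJp_-)\,p_+p_+^*$. Translating by $\mathsf K$ and comparing with Fact~\ref{fact:limit} identifies the limit maps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The average
\[
P\coloneqq\frac1{|F|}\sum_{f\in F}\tau(f)
\]
is a projection of $V$ that commutes with $\tau(H)$. For $x=v\HH\in\geo\Gamma$, Lemma~\ref{lem:hermitian} gives
\[
\varphi_x(Pv_x)=\frac1{|F|}\sum_{f\in F}|v^*Jfv|^2.
\]
Two null vectors are $J$-orthogonal only if they span the same line. So the sum is positive unless $F$ fixes $x$, in which case $x\in\geo H$ by Lemma~\ref{lem:F}. Hence $P$ is adapted to $\tau(H)$, and Theorem~\ref{thm:double} applies. \qed

\section{Doubles along abelian subgroups}\label{sec:4}

In this section we prove Theorem~\ref{thm:C}. Recall that in a hyperbolic group, an element $a$ of infinite order generates a quasiconvex subgroup with boundary $\{a^+,a^-\}$. This subgroup has finite index in the centralizer of $a$, and the centralizer fixes both $a^+$ and $a^-$. Every infinite subgroup contains an element of infinite order.

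\subsection{Reduction to $\SL_d(\R)$}

There is a representation $\tau_\Theta:\sG\to\GL_{d_0}(\R)$, depending only on $\sG$ and $\Theta$, whose restriction to any $\Theta$-Anosov subgroup satisfies \eqref{eq:gap}; see \cite[Prop.~4.3, Rem.~4.12]{GW} and \cite[\S3]{GGKW}. Its determinant takes the values $\pm1$. Such a restriction has finite kernel but need not be injective, and we correct this as follows.

\begin{lemma}\label{lem:faithful}
Let $\Gamma<\sG$ be $\Theta$-Anosov, and let $H<\Gamma$ be trivial or infinite abelian. Some finite-index subgroup $\Gamma_1<\Gamma$ containing $H$ has a faithful $1$-Anosov representation into $\SL_d(\R)$, where $d$ depends only on $\sG$ and $\Theta$.
\end{lemma}

\begin{proof}
Fix an embedding $\sG<\GL_r(\R)$. Selberg's lemma gives a torsion-free normal subgroup $\Gamma_0<\Gamma$ of finite index. Put $\Gamma_1=H\Gamma_0$. The torsion subgroup of $H$ is finite and diagonalizable over $\C$, and the quotient by it is cyclic. So $H$ is generated by $r+1$ elements, and the finite abelian group $\Gamma_1/\Gamma_0$ embeds in $\mathsf{SO}(2)^{r+1}$. This gives $\pi:\Gamma_1\to\mathsf{SO}(2r+2)$ with kernel $\Gamma_0$.

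Consider $\tau_\Theta\oplus\det\tau_\Theta\oplus\pi$, which has determinant one and dimension $d_0+2r+3$. A matrix $m$ with $|\det m|=1$ satisfies $\log\|m\|\ge\nu(m)/2$, so adding orthogonal summands at worst halves $\nu$. Our representation is therefore $1$-Anosov. Its kernel is a finite subgroup of $\Gamma_0$, hence trivial.
\end{proof}

\subsection{The projection and separability}

The projection below is essentially the one in \cite[Lem.~3.2]{DT}. The separability statement is a special case of a theorem of Tsouvalas \cite{Ts}. We include a proof based on Lang's theorem \cite{Lang}: in a finitely generated subring of $\C$, the equation $u+u'=1$ has only finitely many solutions in units.

\begin{lemma}\label{lem:abelian}
An infinite abelian subgroup $H$ of a $1$-Anosov subgroup $\Gamma<\SL_d(\R)$ is quasiconvex, has an adapted projection, and is separable.
\end{lemma}

\begin{proof}
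Let $a\in H$ have infinite order. Then $\langle a\rangle$ has finite index in $H$, so $H$ is quasiconvex and $\geo H=\{a^+,a^-\}$. Let $P$ be the projection with image $\xi^1(a^+)$ and kernel $\xi^{d-1}(a^-)$. It commutes with $H$, which preserves both subspaces. For $x\ne a^\pm$, Fact~\ref{fact:limit} gives
\[
\varphi_x(Pv_x)=\frac{\varphi_x(v_{a^+})\,\varphi_{a^-}(v_x)}{\varphi_{a^-}(v_{a^+})}\ne0.
\]

We turn to separability. By \eqref{eq:gap}, the norms of the powers of $a$ grow exponentially, so $a$ has an eigenvalue $\mu$ with $|\mu|>1$. Fix a prime $p$ and an integer $s\geq1$. The ring $\mathcal O\subset\C$ generated by the entries of $\Gamma$, by $\mu^{\pm1}$ and by $(1-\mu^{p^s})^{-1}$ is finitely generated. By Lang's theorem, $1-\mu^{p^j}$ is a non-unit for some $j$, and so lies in a maximal ideal $\mathfrak m$. In the finite field $\mathcal O/\mathfrak m$, the order of $\mu$ divides $p^j$ but not $p^s$. Hence $p^s$ divides the order of $a$ in $\SL_d(\mathcal O/\mathfrak m)$.

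Since $p$ and $s$ are arbitrary, the closure of $\langle a\rangle$ in the profinite completion of $\Gamma$ is a copy of $\widehat\Z$. The group $\Gamma$ embeds in this completion by Mal'cev's theorem. So any $\gamma\in\Gamma$ lying in the closure commutes with $a$, and thus has a positive power in $\langle a\rangle$. As $\widehat\Z/\Z$ is torsion-free, $\gamma\in\langle a\rangle$. Therefore $\langle a\rangle$ is closed in the profinite topology of $\Gamma$. So is $H$, which is a finite union of its cosets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Use Lemma~\ref{lem:faithful} to regard $\Gamma_1$ as a $1$-Anosov subgroup of $\SL_d(\R)$. By Lemma~\ref{lem:abelian}, Theorem~\ref{thm:double} applies to $H<\Gamma_1$. \qed

\section{HNN extensions}\label{sec:5}

Theorem~\ref{thm:B} follows from a more general statement, whose proof is a second application of Proposition~\ref{prop:words}. We use reduced words in HNN extensions as in \cite[Ch.~IV]{LS}.

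\begin{theorem}\label{thm:HNN}
In the setting of Theorem~\ref{thm:double}, suppose that $H$ has infinite index in $\Gamma$, and let $\Gamma'$ be as in Proposition~\ref{prop:words}. Let $N$ be a finite-index normal subgroup of $\Gamma'$, and let $b\in\Gamma'\sm NH$. Then
\[
E=\big\langle N,t\ \big|\ tht^{-1}=bhb^{-1}\text{ for }h\in N\cap H\big\rangle
\]
has a faithful $1$-Anosov representation into $\SL_d(\C)$.
\end{theorem}

\begin{proof}
Let $\rho$ be the inclusion on $N$, and let $\rho(t)=\zeta bg$, where the scalar $\zeta$ makes the determinant one. This respects the relations, since $g$ commutes with $H$. We verify \eqref{eq:gap}. It holds on $N$, so consider a reduced word
\[
\delta=\delta_0t^{e_1}\delta_1\cdots t^{e_\ell}\delta_\ell,\qquad\delta_j\in N,\quad e_j=\pm1,\quad\ell\ge1.
\]
Up to a scalar, $\rho(\delta)=\gamma_0g^{e_1}\gamma_1\cdots g^{e_\ell}\gamma_\ell$. Here $\gamma_j\in\Gamma'$ is obtained from $\delta_j$ by multiplying on the left by $b^{-1}$ if $e_j=-1$, and on the right by $b$ if $e_{j+1}=1$.

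For $0<j<\ell$ we have $\gamma_j\notin H$. Indeed, if $e_j=e_{j+1}$, then $\gamma_j$ lies in $Nb^{\pm1}$, which is disjoint from $H$. If $e_j\ne e_{j+1}$, then $\gamma_j\in N$, and $\gamma_j\notin N\cap H$ because the word is reduced. We may also assume that $\gamma_0,\gamma_\ell\notin H$, after multiplying $\delta$ on either side by a fixed element of $N\sm H$ if necessary. This changes $|\delta|$ and $\nu(\rho(\delta))$ by a bounded amount.

Proposition~\ref{prop:words} now gives $u_0,\dots,u_{\ell+1}\in H$, with $u_0=u_{\ell+1}=1$, such that
\[
\nu(\rho(\delta))\ge\kappa S,\qquad S\coloneqq\sum_{j=0}^\ell|u_j^{-1}\gamma_ju_{j+1}|\ge\ell+1.
\]
Since $N\cap H$ has finite index in $H$, there are $w_j\in N\cap H$ with $|u_j^{-1}w_j|$ uniformly bounded and $w_0=w_{\ell+1}=1$. Rewrite the letter $t^{e_j}$ of $\delta$ by the relation
\[
t=(bw_jb^{-1})\,t\,w_j^{-1}\qquad\text{or}\qquad t^{-1}=w_j\,t^{-1}(bw_j^{-1}b^{-1}).
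\]
This replaces each $\gamma_j$ by $w_j^{-1}\gamma_jw_{j+1}$. The new coefficients $\delta_j\in N$ therefore have total length $S+O(\ell)$ in $\Gamma$. As $N$ is undistorted in $\Gamma$ and $\ell\le S$, we get $|\delta|=O(S)$, with constants independent of $\delta$. So $\rho$ is $1$-Anosov.

In particular, the kernel of $\rho$ is finite. Finite subgroups of $E$ are conjugate into $N$, where $\rho$ is injective. The kernel is normal, so it is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Some finite-index subgroup $\Gamma_1<\Gamma$ embeds in $\SL_d(\R)$ as a $1$-Anosov subgroup, with $d$ as claimed. For $\sU(n,1;\K)$, use the representation $\tau$ of Lemma~\ref{lem:hermitian}. For $\mathsf F_4^{-20}$, use Lemma~\ref{lem:faithful}, since convex cocompact subgroups of rank one groups are Anosov \cite{GW}.

Let $H<\Gamma_1$ be any infinite cyclic subgroup. It has infinite index because $\Gamma$ is non-elementary. By Lemma~\ref{lem:abelian}, Proposition~\ref{prop:words} provides a finite-index subgroup $\Gamma'<\Gamma_1$ containing $H$. Pick $b\in\Gamma'\sm H$. By separability, some finite-index subgroup $\Gamma''<\Gamma'$ contains $H$ but not $b$. Let $N$ be the normal core of $\Gamma''$ in $\Gamma$, so that $b\notin NH$. Theorem~\ref{thm:HNN} concludes the proof, with $\alpha$ a generator of $N\cap H$ and $\beta=b\alpha b^{-1}$. \qed

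\begin{remark}
Rank one was used only to obtain $\Gamma_1$. The argument thus applies to every non-elementary Anosov subgroup, with $\alpha$ a power of any prescribed element of infinite order. The corresponding result in \cite[\S6.5]{DT} assumes that this element is semisimple.
\end{remark}

\end{document}
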